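\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\mincut}{mincut}
\DeclareMathOperator{\capacity}{cap}

\title{A Short Proof of Exact Vertex Sparsification\\ for Okamura--Seymour Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex sparsifier replaces a large graph by a small one that looks the same from $k$ designated terminals. Goranci, Henzinger and Peng proved that if the graph is planar and the terminals share a face, then cuts, multicommodity flows and distances can all be preserved exactly by planar graphs of size $O(k^2)$.

We give a short, self-contained proof. A triangular grid has a family of paths and a family of cuts that cross no more often than they must. A weighted sum of the paths gives the capacities of the sparsifier, and a weighted sum of the cuts gives its lengths. The proof uses no graph transformations and no planar duality, and it does not assume the Okamura--Seymour theorem.
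\end{abstract}

\section{Introduction}

Many computations on a large network concern only a few of its vertices, called \emph{terminals}. It is then useful to replace the network by a small graph, a \emph{vertex sparsifier}, that contains the terminals and gives the same answers. A \emph{cut sparsifier} preserves the minimum cut for every bipartition of the terminals, a \emph{flow sparsifier} preserves the multicommodity flows among them, and a \emph{distance sparsifier} preserves their pairwise distances. A sparsifier has \emph{quality $1$} if it preserves these quantities exactly.

We consider \emph{Okamura--Seymour (OS) instances}, that is, plane undirected graphs in which one face is incident to every terminal. The main theorem of Goranci, Henzinger and Peng~\cite[Theorem~1.4]{GHP} states that these instances have planar quality-$1$ sparsifiers of all three kinds, of size $O(k^2)$ for $k$ terminals. (Their results on reachability and incompressibility are separate, and we do not treat them.)

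\subsection{Our Results}

Our contribution is a simpler proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be an OS instance with $k$ terminals and non-negative edge capacities and lengths. There is an OS instance $H$ on the same terminals, with at most $k(k+1)/2$ vertices and $k(k-1)$ edges, that is a quality-$1$ cut, flow and distance sparsifier of $G$. It can be computed in polynomial time.
\end{theorem}

The proof assumes only the Jordan curve theorem, the max-flow min-cut theorem and Farkas' lemma.

The original proof~\cite{GHP} transforms $G$ step by step. It splits high-degree vertices, draws the result in a grid, embeds the grid in a large half-grid, and shrinks the half-grid by Wye-Delta transformations, following Gitler~\cite{Git91}. Flows are then handled by the Okamura--Seymour theorem~\cite{OS81}, as in Andoni et al.~\cite{AGK14}. We use the small half-grid at which this process ends, but write down its weights directly.

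The closest later work is that of Chang and Ophelders~\cite{CO20}. They prove the distance part by giving explicit edge weights on a planar graph that depends only on $k$, so the idea of a fixed graph with explicit weights is theirs. To pass from distances to cuts and flows by known methods, one would add planar duality and a decomposition of minimum cuts, in the manner of Krauthgamer and Rika~\cite{KR17}, and then the Okamura--Seymour theorem. Our proof treats all three parts on one graph and quotes none of these results.

\subsection{Our Techniques}

Call a set of terminals an \emph{interval} if it is consecutive around the face. The half-grid has a path $P_{ab}$ for each terminal pair and a cut $Q_I$ for each interval. The path crosses the cut once if $I$ separates $a$ from $b$, and otherwise not at all (Lemma~\ref{lem:cross}). Hence, if the capacities are a non-negative combination of the paths, every $Q_I$ is a minimum cut. If the lengths are a non-negative combination of the cuts, every $P_{ab}$ is a shortest path. It remains to choose the coefficients.

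For the capacities, the coefficients are second differences of the interval cut values of $G$ (Lemma~\ref{lem:demand}). This is the standard inversion formula for circular split systems~\cite{BD92,CF98}.

For the lengths, they come from a packing of cuts in $G$ (Lemma~\ref{lem:pack}). The same packing shows that the interval cut values determine all flows, and therefore all cuts (Lemma~\ref{lem:route}). These two statements are known: they are the fractional forms of a theorem of Hurkens, Schrijver and Tardos~\cite{HST88} and of the Okamura--Seymour theorem. That interval cuts determine all cuts also follows from~\cite{KR17}.

Our cuts are level sets of the differences of distances to consecutive terminals. Li and Parter~\cite{LP19} studied these differences in unweighted graphs. In that setting Mozes, Wallheimer and Weimann~\cite{MWW22} showed that both sides of each such cut are connected, and that an edge lies in at most two of the cuts. Lemma~\ref{lem:level} is their connectivity argument with weights. We obtain the whole packing by applying that lemma twice, exchanging the roles of terminals and vertices.

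\subsection{Related Work}

Quality-$1$ cut sparsifiers were introduced by Hagerup et al.~\cite{HKNR98} as \emph{mimicking networks}. They require $\Omega(k^2)$ edges for some OS instances~\cite{KR13}, and $\Omega(2^k)$ edges for some planar graphs~\cite{KPZ17}. The terminal metrics of OS instances were characterized by Hurkens et al.~\cite{HLST88}, and Chen, Pylyavskyy and Tan~\cite{CPT26} recently determined their realizations with the fewest edges. For terminals on $f$ faces, Li, Tan and Zhang~\cite{LTZ25} gave planar quality-$1$ distance sparsifiers of size $O(f^2k^2)$.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ have terminal set $K\subseteq V$, capacities $c\ge 0$ and lengths $\ell\ge 0$. We write $d_G$, or just $d$, for the shortest-path distance. For a set $U$, let $\delta_U(u,v)$ be $1$ if exactly one of $u,v$ lies in $U$, and $0$ otherwise. For an edge $e=uv$ we write $\delta_U(e)$. For $U\subseteq V$ and $S\subseteq K$, put
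\[
\capacity_G(U)=\sum_{e\in E}c(e)\,\delta_U(e),\qquad
\mincut_G(S)=\min\{\capacity_G(U): U\cap K=S\}.
\]
The function $\mincut_G$ vanishes on $\emptyset$ and $K$ and is invariant under complementation. It is also submodular:
\begin{equation}\label{eq:submod}
\mincut_G(A)+\mincut_G(B)\ \ge\ \mincut_G(A\cup B)+\mincut_G(A\cap B).
\end{equation}
To see this, take the union and the intersection of optimal sets for $A$ and $B$, and compare the two sides edge by edge.

A \emph{demand} $D$ assigns a number $D(a,b)\ge0$ to each unordered pair of distinct terminals. We write $D[S]=\sum_{\{a,b\}}D(a,b)\,\delta_S(a,b)$. The demand is \emph{routable} if all pairs can simultaneously send their amounts along paths, fractionally, within the capacities. Its \emph{throughput} is $\lambda_G(D)=\sup\{\lambda:\lambda D\text{ is routable in }G\}$. A graph $H$ containing $K$ is a quality-$1$ \emph{cut}, \emph{flow} or \emph{distance sparsifier} of $G$ if, respectively, $\mincut_H=\mincut_G$, $\lambda_H=\lambda_G$, or $d_H=d_G$ on $K\times K$.

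All three notions can be checked component by component. So until the final proof of Theorem~\ref{thm:main}, we assume that $G$ is connected and $k\ge2$. We use two textbook facts (see~\cite{Sch03}). The first is the max-flow min-cut theorem, with the flow decomposed into paths. The second is Farkas' lemma for the linear system with one variable per path.

\begin{fact}\label{fact:mfmc}
For every $S\subseteq K$, we have $\mincut_G(S)=\max\{D[S]: D\text{ is routable in }G\}$.
\end{fact}

\begin{fact}\label{fact:farkas}
A demand $D$ is routable in $G$ if and only if $\sum_{\{a,b\}}D(a,b)\,d(a,b)\le\sum_e c(e)\,\ell(e)$ for every choice of lengths $\ell\ge0$, where $d$ is the distance under $\ell$.
\end{fact}

Now let $G$ be an OS instance. Join a point $z$ of the common face to all terminals by curves in that face that meet only at $z$. Name the terminals $1,\dots,k$ in the order in which the curves leave $z$. Arithmetic on terminals is modulo $k$. An \emph{interval} is a set of cyclically consecutive terminals, possibly $\emptyset$ or $K$. Thus $S\subseteq K$ is an interval unless four terminals, in cyclic order, lie alternately inside and outside $S$. The planarity of $G$ enters only through the following fact.

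\begin{fact}\label{fact:jordan}
If $a,b,a',b'$ are distinct terminals in cyclic order, then every $a$--$a'$ path meets every $b$--$b'$ path.
\end{fact}

Otherwise, closing both paths through $z$ would give two simple closed curves that cross at $z$ and meet nowhere else, contrary to the Jordan curve theorem.

\section{Exact Cut and Flow Sparsifiers of Size $O(k^2)$}

In this section we choose capacities on the half-grid so that it routes exactly the same demands as $G$. We begin with the tools, which will also serve for distances.

\subsection{Basic Tools}

\paragraph*{The Half-Grid.}
The graph $T_k$ has vertices $(i,j)$ for $1\le i\le j\le k$, two of them being adjacent if they are at distance $1$ in the plane. It has $k(k+1)/2$ vertices and $k(k-1)$ edges. We identify terminal $a$ with $(a,a)$. The graph lies on one side of the line through the terminals, so it is a connected OS instance with the same intervals as $G$.

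For terminals $a<b$, let $P_{ab}$ be the path
\[
(a,a),\ (a,a+1),\ \dots,\ (a,b),\ (a+1,b),\ \dots,\ (b,b).
\]
For an interval $I$ with $k\notin I$, let $Q_I$ be the set of vertices with both coordinates in $I$. For an interval $I$ with $k\in I$, let $Q_I$ be the complement of $Q_{K\setminus I}$. In both cases $Q_I\cap K=I$. See Fig.~\ref{fig:grid}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!12] (0.35,-0.15)--(2,1.5)--(3.65,-0.15)--cycle;
\foreach \i in {1,...,6}{
  \draw (\i,0)--({(\i+6)/2},{(6-\i)/2});
  \draw (\i,0)--({(\i+1)/2},{(\i-1)/2});
}
\draw[line width=2pt] (2,0)--(3.5,1.5)--(5,0);
\foreach \i in {1,...,6}{
  \foreach \j in {\i,...,6}{
    \draw[fill=white] ({(\i+\j)/2},{(\j-\i)/2}) circle (2pt);
  }
  \fill (\i,0) circle (2.4pt) node[below=5pt]{$\i$};
}
\end{tikzpicture}
\caption{The half-grid $T_6$, with the path $P_{25}$ in bold and the set $Q_{\{1,2,3\}}$ shaded.}
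\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:cross}
For all terminals $a<b$ and every interval $I$, we have $\sum_{e\in P_{ab}}\delta_{Q_I}(e)=\delta_I(a,b)$.
\end{lemma}

\begin{proof}
Complementing $I$ changes neither side, so assume $k\notin I$. Then $I$ is a set of consecutive integers. Every vertex of $P_{ab}$ has $a$ or $b$ as a coordinate, so the path avoids $Q_I$ if $a,b\notin I$. It stays inside $Q_I$ if $a,b\in I$. If only $a\in I$, its vertices in $Q_I$ are the $(a,j)$ with $j\in I$, and these form an initial segment. If only $b\in I$, they are the $(i,b)$ with $i\in I$, and these form a final segment.
\end{proof}

\paragraph*{Packing Cuts.}
Let $G$ be any connected OS instance, with any lengths $\ell\ge0$.

\begin{lemma}\label{lem:level}
For all $x,y\in V$ and $\theta\in\mathbb R$, the set $W=\{v\in V: d(x,v)-d(y,v)<\theta\}$ meets $K$ in an interval.
\end{lemma}

\begin{proof}
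As we move along a shortest path from $v$ to $x$, the distance to $x$ drops by the length travelled, and the distance to $y$ drops by at most that much. So $d(x,\cdot)-d(y,\cdot)$ does not increase, and every vertex of $W$ is joined to $x$ inside $W$. Symmetrically, every vertex outside $W$ is joined to $y$ outside $W$. Four terminals alternately inside and outside $W$ would therefore contradict Fact~\ref{fact:jordan}.
\end{proof}

\begin{lemma}\label{lem:pack}
There are sets $W_1,\dots,W_m\subseteq V$, each meeting $K$ in an interval, and weights $\alpha_1,\dots,\alpha_m\ge0$ such that
\[
\sum_r\alpha_r\,\delta_{W_r}(u,v)\le d(u,v)\qquad\text{for all }u,v\in V,
\]
with equality if $u,v\in K$.
\end{lemma}

\begin{proof}
For each terminal $p$, let $\varphi_p(v)=d(p+1,v)-d(p,v)$. For every two consecutive values $\theta'<\theta$ taken by $\varphi_p$, include the set $\{v:\varphi_p(v)<\theta\}$ with weight $(\theta-\theta')/4$. By Lemma~\ref{lem:level}, each of these sets meets $K$ in an interval.

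Fix $u,v\in V$ and define $g(p)=d(u,p)-d(v,p)$ for $p\in K$. Then
\[
4\sum_r\alpha_r\,\delta_{W_r}(u,v)=\sum_{p\in K}|\varphi_p(u)-\varphi_p(v)|=\sum_{p\in K}|g(p+1)-g(p)|.
\]
By Lemma~\ref{lem:level} again, now with $(x,y)=(u,v)$, the set $\{p\in K:g(p)<\theta\}$ is an interval for every $\theta$. So, going once around $K$, the function $g$ crosses each level between its minimum and its maximum exactly twice. The last sum therefore equals $2(\max g-\min g)$. This is at most $4d(u,v)$, because $|g|\le d(u,v)$ by the triangle inequality. If $u,v\in K$, equality holds, because $g(v)=d(u,v)$ and $g(u)=-d(u,v)$.
\end{proof}

\subsection{Our Construction}

We first show that only the interval cuts have to be preserved.

\begin{lemma}\label{lem:route}
A demand $D$ is routable in a connected OS instance $G$ if and only if $D[I]\le\mincut_G(I)$ for every interval $I$.
\end{lemma}

\begin{proof}
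The condition is necessary by Fact~\ref{fact:mfmc}. Suppose that it holds. Given any lengths $\ell\ge0$, take $W_r$ and $\alpha_r$ from Lemma~\ref{lem:pack}. Then
\[
\sum_{\{a,b\}}D(a,b)\,d(a,b)=\sum_r\alpha_r\,D[W_r\cap K]\le\sum_r\alpha_r\capacity_G(W_r)\le\sum_e c(e)\,\ell(e).
\]
The last step uses $\sum_r\alpha_r\delta_{W_r}(e)\le d(u,v)\le\ell(e)$ for each edge $e=uv$. By Fact~\ref{fact:farkas}, $D$ is routable.
\end{proof}

Next we find one demand that is tight for all interval cuts at once.

\begin{lemma}\label{lem:demand}
There is a demand $w$ with $w[I]=\mincut_G(I)$ for every interval $I$.
\end{lemma}

\begin{proof}
For $p,q\in K$, let $(p,q]$ be the interval $\{p+1,\dots,q\}$, taken to be empty if $p=q$. Let $F(p,q)=\mincut_G((p,q])$. Then $F(p,p)=0$ and $F(p,q)=F(q,p)$. For $a\ne b$ define
\[
2w(a,b)=F(a,b)-F(a-1,b)-F(a,b-1)+F(a-1,b-1),
\]
which is symmetric in $a$ and $b$. For $a<b$, the four values of $F$ are those of $\mincut_G$ on $B$, $A\cup B$, $A\cap B$ and $A$, where $A=\{a,\dots,b-1\}$ and $B=\{a+1,\dots,b\}$. (If $A\cup B=K$, the second value is $0$, as it should be.) Hence $w\ge0$ by~\eqref{eq:submod}.

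The claim is trivial for $\emptyset$ and $K$. Any other interval is $I=(p,q]$ with $p\ne q$, and its complement is $(q,p]$. Summing over $a\in(p,q]$ and $b\in(q,p]$ telescopes in both variables:
\[
2w[I]=F(q,p)-F(p,p)-F(q,q)+F(p,q)=2\mincut_G(I).\qedhere
\]
\end{proof}

Let $H$ be the half-grid $T_k$ with just enough capacity to route $w$ along the paths $P_{ab}$:
\begin{equation}\label{eq:cap}
c_H(e)=\sum_{a<b\,:\ e\in P_{ab}}w(a,b).
\end{equation}

\begin{theorem}\label{thm:cutflow}
With the capacities~\eqref{eq:cap}, $H$ is a quality-$1$ cut and flow sparsifier of $G$.
\end{theorem}

\begin{proof}
Let $I$ be an interval. Since $w$ is routable in $H$, Fact~\ref{fact:mfmc} and Lemma~\ref{lem:cross} give
\[
w[I]\le\mincut_H(I)\le\capacity_H(Q_I)=\sum_{a<b}w(a,b)\sum_{e\in P_{ab}}\delta_{Q_I}(e)=w[I].
\]
Thus $\mincut_H(I)=w[I]=\mincut_G(I)$. By Lemma~\ref{lem:route}, applied to both $G$ and $H$, the two graphs have the same routable demands. Hence $\lambda_H=\lambda_G$, and Fact~\ref{fact:mfmc} gives $\mincut_H(S)=\mincut_G(S)$ for every $S\subseteq K$.
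\end{proof}

\section{Extension to Distance Sparsifiers}

For distances we exchange the roles of paths and cuts. Apply Lemma~\ref{lem:pack} to $G$ with its given lengths, and let $I_r=W_r\cap K$. Give the edges of the same half-grid $H$ the lengths
\begin{equation}\label{eq:len}
\ell_H(e)=\sum_r\alpha_r\,\delta_{Q_{I_r}}(e).
\end{equation}

\begin{theorem}\label{thm:dist}
With the lengths~\eqref{eq:len}, $H$ is a quality-$1$ distance sparsifier of $G$.
\end{theorem}

\begin{proof}
Let $a<b$ be terminals. Any $a$--$b$ path $P$ in $H$ crosses every cut that separates its ends, so its length is
\[
\sum_r\alpha_r\sum_{e\in P}\delta_{Q_{I_r}}(e)\ \ge\ \sum_r\alpha_r\,\delta_{I_r}(a,b)=d_G(a,b).
\]
By Lemma~\ref{lem:cross}, equality holds for $P=P_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For connected $G$ with $k\ge2$, combine Theorems~\ref{thm:cutflow} and~\ref{thm:dist}. In general, replace each component that has $k_i\ge1$ terminals by its own half-grid $T_{k_i}$ (a single vertex if $k_i=1$), and discard the other components. Drawn side by side, these half-grids form an OS instance, and the size bounds hold because $\sum_i k_i=k$.

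The capacities require $O(k^2)$ minimum cut computations. The lengths require $k$ single-source shortest-path computations and involve fewer than $k|V|$ sets $W_r$. So the construction takes polynomial time.
\end{proof}

\begin{thebibliography}{HKNR98}

\bibitem[AGK14]{AGK14}
A.~Andoni, A.~Gupta, and R.~Krauthgamer.
Towards $(1+\varepsilon)$-approximate flow sparsifiers.
In \emph{Proc. 25th SODA}, pages 279--293, 2014.

\bibitem[BD92]{BD92}
H.-J.~Bandelt and A.~Dress.
A canonical decomposition theory for metrics on a finite set.
\emph{Adv. Math.}, 92:47--105, 1992.

\bibitem[CF98]{CF98}
V.~Chepoi and B.~Fichet.
A note on circular decomposable metrics.
\emph{Geom. Dedicata}, 69:237--240, 1998.

\bibitem[CO20]{CO20}
H.-C.~Chang and T.~Ophelders.
Planar emulators for Monge matrices.
In \emph{Proc. 32nd CCCG}, 2020.

\bibitem[CPT26]{CPT26}
Y.~Chen, P.~Pylyavskyy, and Z.~Tan.
Paths and intersections: Repelling pairs.
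arXiv:2607.02883, 2026.

\bibitem[GHP17]{GHP}
G.~Goranci, M.~Henzinger, and P.~Peng.
Improved guarantees for vertex sparsification in planar graphs.
arXiv:1702.01136, 2017.

\bibitem[Git91]{Git91}
I.~Gitler.
\emph{Delta-Wye-Delta Transformations: Algorithms and Applications}.
PhD thesis, University of Waterloo, 1991.

\bibitem[HKNR98]{HKNR98}
T.~Hagerup, J.~Katajainen, N.~Nishimura, and P.~Ragde.
Characterizing multiterminal flow networks and computing flows in networks of small treewidth.
\emph{J. Comput. Syst. Sci.}, 57(3):366--375, 1998.

\bibitem[HLST88]{HLST88}
C.~A.~J.~Hurkens, L.~Lov\'asz, A.~Schrijver, and \'E.~Tardos.
How to tidy up your set-system?
In \emph{Combinatorics (Eger, 1987)}, North-Holland, 1988.

\bibitem[HST88]{HST88}
C.~A.~J.~Hurkens, A.~Schrijver, and \'E.~Tardos.
On fractional multicommodity flows and distance functions.
\emph{Discrete Math.}, 73:99--109, 1988/89.

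\bibitem[KPZ17]{KPZ17}
N.~Karpov, M.~Pilipczuk, and A.~Zych-Pawlewicz.
An exponential lower bound for cut sparsifiers in planar graphs.
In \emph{Proc. 12th IPEC}, 2017. arXiv:1706.06086.

\bibitem[KR13]{KR13}
R.~Krauthgamer and I.~Rika.
Mimicking networks and succinct representations of terminal cuts.
In \emph{Proc. 24th SODA}, pages 1789--1799, 2013.

\bibitem[KR17]{KR17}
R.~Krauthgamer and H.~(I.)~Rika.
Refined vertex sparsifiers of planar graphs.
arXiv:1702.05951, 2017.

\bibitem[LP19]{LP19}
J.~Li and M.~Parter.
Planar diameter via metric compression.
In \emph{Proc. 51st STOC}, 2019.

\bibitem[LTZ25]{LTZ25}
G.~Z.~Li, Z.~Tan, and T.~Zhang.
Paths and intersections: Exact emulators for planar graphs.
arXiv:2507.09620, 2025.

\bibitem[MWW22]{MWW22}
S.~Mozes, N.~Wallheimer, and O.~Weimann.
Improved compression of the Okamura-Seymour metric.
arXiv:2202.05127, 2022.

\bibitem[OS81]{OS81}
H.~Okamura and P.~D.~Seymour.
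Multicommodity flows in planar graphs.
\emph{J. Comb. Theory, Ser. B}, 31(1):75--81, 1981.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
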